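# Sharp scales for the entropy-based centrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy centrality of Schwengber, Prado and Dahmen is the Shannon entropy at time $t$ of a continuous-time random walk started at a node. They proved that it respects the degree ranking on some unspecified interval $(0,\delta)$. We find the optimal $\delta$. At every time, a star minimizes and a tree maximizes the entropy of a node of given degree. In a simple graph of maximum degree $\Delta$, it follows that $d_i>d_j$ forces $i$ above $j$ whenever $0<t\le(1-d_j/d_i)/\Delta$. The best uniform window is asymptotic to $2/\Delta^2$ for maximum degree $\Delta$, to $32/N^2$ for $N$ nodes, and to $e(\Delta-1)^{-(\Delta-1)}$ for multigraphs. We also show that any sequence of rankings can occur at later times, and that the final ranking need not be closeness, although the entropy curve determines closeness.

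## I. Introduction

A centrality with a scale parameter is useful only if one knows which values of the parameter correspond to which scale. For Katz centrality and total communicability, Benzi and Klymko [2] identified the two limits as degree and eigenvector centrality. Changes of rank between the limits are studied, for subgraph centralities, in [3].

Schwengber, Prado and Dahmen [1] proposed a nonlinear measure $C^H(t)$, the entropy of a diffusion started at a node. Their theorem says that each connected graph has a $\delta>0$ such that larger degree implies larger $C^H(t)$ for $0<t<\delta$. The proof gives no value of $\delta$. They also observed correlations with eigenvector centrality and closeness at later times, and left open how $C^H(t)$ accounts for longer walks.

More recently, Koovely and Bovet [4] studied averages of the same entropies. They obtained formulas for complete, path and circulant graphs, large-time asymptotics, and upper and lower curves that they describe as heuristic. The short-time behavior of individual heat kernel entries is known from [5, 6]. We know of no earlier estimate of $\delta$.

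In this paper we replace the limit $t\to0$ by sharp inequalities valid at all times. From them we derive an explicit window that does not depend on the size of the network. A uniform expansion then gives the optimal asymptotic constants.

Section II defines the centrality and gives its extremal curves. Section III presents the examples. Section IV contains the results on degree and on later times, and Section V concludes. All proofs are in the Appendix.

## II. Entropy-based centrality

### A. Diffusion on graphs

Let $G$ be a finite undirected graph with $N$ nodes and no loops or isolated nodes. Let $A$ be its adjacency matrix, $d_i=\sum_kA_{ik}$ its degrees, and $L=\operatorname{diag}(d_i)-A$ its Laplacian. Throughout, $\Delta\ge2$ is an upper bound for the degrees.

The graph is *simple* if all edge weights are $1$, and a *multigraph* if they are positive integers. For general weights we rescale time so that every edge weight is at least $1$. We write $\rho(i,k)$ for the number of edges in a shortest path from $i$ to $k$.

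A walker that starts at $i$ and crosses each edge at a rate equal to its weight has distribution
$$p_k(t|i)=(e^{-tL})_{ki}=p_i(t|k).$$

### B. Centrality and its extremal curves

With $\phi(x)=-x\ln x$, the centrality of [1] is
$$C_i^H(t)=\frac{H_i(t)}{\ln N},\qquad H_i(t)=\sum_k\phi\big(p_k(t|i)\big).$$
The normalization does not affect rankings, so we work with $H_i$. We abbreviate $\ell=\ln(1/t)$.

A walker started at the center of a star with $d$ leaves is at the center with probability $a_d$ and at a given leaf with probability $b_d$, where
$$b_d(t)=\frac{1-e^{-(d+1)t}}{d+1},\qquad a_d(t)=b_d(t)+e^{-(d+1)t}.$$
Its entropy is $S_d(t)=\phi(a_d)+d\,\phi(b_d)$.

Let $T_{d,\Delta}(t)$ be the entropy of a walker started at the root of the infinite tree whose root has degree $d$ and whose other nodes have degree $\Delta$.

**Proposition 1.** *Let $G$ be simple and $d_i=d$. For all $t>0$,*
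$$p_i(t|i)\le a_d(t),\qquad p_k(t|i)\le b_d(t)\quad(k\ne i),\tag{1}$$
$$S_d(t)\le H_i(t)<T_{d,\Delta}(t).\tag{2}$$
*Equality holds on the left of (2) exactly when $i$ is adjacent to every other node of its component. The upper bound is approached by finite trees.*

The first inequality in (1) uses Bennett's quadratic majorant argument [7]. Degree bounds for the diagonal of the related matrix $(I+L)^{-1}$ appear in [8]. The upper bound in (2) adapts the classical covering-tree argument; see [9] for pointwise comparisons with model trees. The main new point is that one star bounds all entries simultaneously.

Proposition 1 gives an exact criterion.

**Corollary.** *Fix $1\le d<D\le\Delta$ and $t>0$. Nodes of degree $D$ outrank nodes of degree $d$ at time $t$ in every simple graph with degrees at most $\Delta$, connected or not, if and only if $S_D(t)\ge T_{d,\Delta}(t)$.*

Sufficiency follows from (2). For necessity, take the disjoint union of a star and a deep finite tree.

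## III. Applications and comparison with other centrality measures

### A. Toy models

Three connected graphs turn out to be asymptotically extremal. In each of them $d_i=d_j+1$, but $j$ overtakes $i$ early.

* **$G_1$.** Node $j$ has $\Delta-1$ children, each with $\Delta-1$ children. Node $i$ is the center of a star with $\Delta$ leaves. One edge joins a leaf of this star to a grandchild of $j$.
* **$G_2$.** Let $n=\lfloor N/4\rfloor$. Node $j$ has $n$ neighbors, all joined to every node of a set $W$ of size $N-2n-3$. Node $i$ is the center of a separate star with $n+1$ leaves. One edge joins one of these leaves to $W$.
* **$G_3$.** An edge of weight $\Delta-1$ joins $i$ to a node $u$. Unit edges join $j$ to $u$ and to $\Delta-3$ leaves.

A fourth graph illustrates large times.

* **$G_4$.** A hub $h$ has four leaves and a pendant path $h,z,v_1,v_2,v_3$.

In $G_4$ the hub is first in degree, closeness and eigenvector centrality. Nevertheless $C_z^H(t)>C_h^H(t)$ for all large $t$.

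### B. Known networks

Proposition 2 below needs only the degrees. The 124-node tree of [1] has degrees $1,3,6,8$, so its degree ranking is guaranteed for $t\le1/32$. This includes the value $t=0.01$ used there. For the unweighted Karate Club network, $\Delta=17$ and the guarantee covers $t\le1/289$.

## IV. Relation with other centrality measures

### A. The exact range of the degree ranking

**Proposition 2.** *In a simple graph, $d_i>d_j$ implies $C_i^H(t)>C_j^H(t)$ whenever*
$$0<t\le\frac1\Delta\Big(1-\frac{d_j}{d_i}\Big).$$
*In particular, the degree ranking is respected for $0<t\le\Delta^{-2}$.*

For a class of graphs, define its *window* as the largest $\delta$ such that $d_i>d_j$ implies $C_i^H(t)>C_j^H(t)$ for all $t\in(0,\delta)$ in every graph of the class.

**Proposition 3.** *As $\Delta\to\infty$ or $N\to\infty$, the window is*

1. *$(2+o(1))\,\Delta^{-2}$ for connected simple graphs with degrees at most $\Delta$;*
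2. *$(32+o(1))\,N^{-2}$ for connected simple graphs with $N$ nodes;*
3. *$(e+o(1))\,(\Delta-1)^{-(\Delta-1)}$ for connected multigraphs with degrees at most $\Delta$.*

Thus the uniform bound in Proposition 2 is asymptotically within a factor $2$ of optimal. Weights can shrink the window from polynomial to superexponentially small.

Proposition 3 rests on expansions whose errors are uniform over graphs. Let $m_{ik}$ be the number of common neighbors of $i$ and $k$, and put
$$\eta_i=\sum_kA_{ik}\ln A_{ik},\qquad F_i=\sum_{k:\,\rho(i,k)=2}m_{ik}\ln\frac{2e}{m_{ik}t}.$$

**Proposition 4.** *For $0<\Delta t\le1/4$, with absolute implied constants,*
$$H_i(t)=t\,[\,d_i(\ell+1)-\eta_i\,]+O(\Delta^2t^2\ell).\tag{3}$$
*If $G$ is simple, then*
$$H_i(t)=d_it(\ell+1)-\frac{t^2}{2}\big[d_i(d_i+1)\ell+d_i^2\big]+\frac{t^2}{2}F_i+O(\Delta^3t^3\ell).\tag{4}$$
*Moreover, there is an absolute $c_0>0$ such that, for arbitrary weights at least $1$ and $g=d_i-d_j>0$, we have $H_i(t)>H_j(t)$ whenever $0<t\le\min\{c_0g/\Delta^2,\ d_i^{-2d_i/g}\}$.*

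The last statement makes the weighted version of the theorem of [1] quantitative.

Equation (4) also shows how ties in degree are broken as $t\to0$. The winner is the node with the larger
$$\nu_i=\sum_{k:\,\rho(i,k)=2}m_{ik},$$
which is the number of edges leaving the closed neighborhood of $i$. Total communicability counts all walks of length two at this order, whereas $C^H$ counts only those that reach distance two. This confirms, at second order, the suggestion in [1] that the two measures count walks differently.

### B. Intermediate scales

After the degree window, no order of succession holds for all graphs.

**Proposition 5.** *Let $\sigma_1,\dots,\sigma_J$ be permutations of $\{1,\dots,s\}$. There are a connected simple graph, nodes $v_1,\dots,v_s$ and times $t_1<\dots<t_J$ such that, for every $r$,*
$$C^H_{v_\alpha}(t_r)>C^H_{v_\beta}(t_r)\iff\sigma_r(\alpha)>\sigma_r(\beta).$$

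### C. Closeness and large times

Let $G$ be connected and simple. Let $\lambda<\lambda'$ be the two smallest distinct positive eigenvalues of $L$, and let $\Pi$ be the orthogonal projection onto the $\lambda$-eigenspace. If $\lambda'$ does not exist, omit the term containing it below. Let
$$M_i(t)=\sum_k\rho(i,k)\,p_k(t|i)$$
be the mean displacement of the walker.

**Proposition 6.** *(a) For all $t>0$,*
$$\Big|\frac2Ne^{2\lambda t}\big(\ln N-H_i(t)\big)-\Pi_{ii}\Big|\le e^{-2(\lambda'-\lambda)t}+Ne^{-\lambda t}.$$
*Hence $\Pi_{ii}<\Pi_{jj}$ implies $C_i^H(t)>C_j^H(t)$ for all large $t$.*

*(b) The function $H_i(t)-M_i(t)\ln(1/t)$ extends analytically to $t=0$. If $H_i=H_j$ on an open interval of positive times, then $M_i\equiv M_j$, and $i$ and $j$ have the same closeness.*

Part (a) is the standard quadratic approximation of relative entropy, with an explicit error. When $\lambda$ is simple, it says that nodes where the Fiedler vector is smaller in absolute value eventually rank higher. Part (b) says that closeness is encoded in the entropy curve, through the coefficient of its logarithmic singularity.

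## V. Conclusion and further work

The degree of a node confines its entropy between two optimal curves at all times. This gives an exact criterion for the degree ranking, an explicit window, and sharp asymptotic windows for three classes of connected graphs.

At later times, the progression from degree to eigenvector centrality to closeness seen in [1] does not hold in general. It would be interesting to identify network models in which it does. The exact window for connected graphs at a fixed $\Delta$ also remains open, since the necessity part of the Corollary uses two components.

## VI. Appendix

We use two standard facts.

* Entropy is strictly Schur-concave [10]. That is, if for every $r$ the $r$ largest entries of a probability vector $p$ sum to at most the $r$ largest entries of a probability vector $q$, then $p$ has at least the entropy of $q$. Equality holds only if $p$ is a permutation of $q$.
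* For $x,y\in[0,1]$ with $|x-y|\le1/2$, we have $|\phi(x)-\phi(y)|\le\phi(|x-y|)$ [11, proof of Theorem 17.3.3].

By concavity of $\phi$, the second fact gives the following. For vectors $p,q\in[0,1]^B$ with $\|p-q\|_1\le\epsilon\le1/e$,
$$\Big|\sum_{k\in B}\phi(p_k)-\sum_{k\in B}\phi(q_k)\Big|\le\epsilon\ln\frac{|B|}{\epsilon}.\tag{5}$$

### Proof of Proposition 1

Write $p_k=p_k(t|i)$, $a=a_d$ and $b=b_d$.

*The diagonal entry.* By the spectral theorem, $p_i=\int e^{-tx}\,d\mu(x)$ for a probability measure $\mu$ on $[0,\infty)$. Its first two moments are $L_{ii}=d$ and $(L^2)_{ii}=d(d+1)$. The measure $\mu^*$ with mass $1/(d+1)$ at $0$ and mass $d/(d+1)$ at $d+1$ has the same two moments.

Let $\psi$ be the quadratic that agrees with $e^{-tx}$ at $0$ and is tangent to it at $d+1$. The interpolation remainder formula gives, for $x\ge0$ and some $\zeta\ge0$,
$$e^{-tx}-\psi(x)=-\tfrac16t^3e^{-t\zeta}\,x(x-d-1)^2\le0.$$
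Therefore
$$p_i\le\int\psi\,d\mu=\int\psi\,d\mu^*=\int e^{-tx}\,d\mu^*=a.$$

*The other entries.* Put $v_k=b-p_k$ for $k\ne i$, and let $L^{(i)}$ be $L$ with row and column $i$ deleted. Since $b'=a-b$, the diffusion equation becomes
$$v'=-L^{(i)}v+f,\qquad v(0)=0,\qquad f_k=(a-b)-A_{ki}(p_i-b).$$
Each $f_k$ equals either $a-b$ or $a-p_i$, so $f\ge0$. The off-diagonal entries of $-L^{(i)}$ are nonnegative, so $e^{-tL^{(i)}}$ is entrywise nonnegative. Hence
$$v(t)=\int_0^te^{-(t-\tau)L^{(i)}}f(\tau)\,d\tau\ge0,$$
which proves (1).

*The lower bound.* By (1), any $r$ entries of $p$ sum to at most $\min\{1,a+(r-1)b\}$. This is the sum of the $r$ largest entries of $(a,b,\dots,b,0,\dots,0)$, where $b$ occurs $d$ times. Schur-concavity gives $H_i\ge S_d$.

Equality forces $p$ to have exactly $d+1$ nonzero entries. Since $p$ is positive on the component of $i$, that component is the closed neighborhood of $i$. Conversely, in that case $(a,b,\dots,b)$ solves the diffusion equation.

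*The upper bound.* Give each node $v$ of $G$ a *list* of $\Delta$ entries: its neighbors, together with $\Delta-d_v$ copies of $v$. We define a map $\pi$ from the infinite tree to $G$ by induction on depth.

Send the root to $i$, and its children bijectively to the neighbors of $i$. Suppose $\pi$ is defined at a non-root node $x$ with parent $y$. Then $\pi(y)$ occurs in the list of $\pi(x)$. Indeed, either the two images are adjacent, or they coincide and have degree less than $\Delta$. Assign the other $\Delta-1$ entries of this list to the children of $x$.

By construction, $L_{\rm tree}(f\circ\pi)=(Lf)\circ\pi$ for every function $f$ on $G$. Both Laplacians are bounded operators, so the same relation holds for their exponentials. Thus $\pi$ maps the distribution of the tree walker to $p$.

Applying a function cannot increase entropy. Here it strictly decreases it, because the tree distribution is everywhere positive and $G$ is finite. Hence $H_i<T_{d,\Delta}$.

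Finally, truncate the tree at depth $r$. The walks on the truncated and infinite trees can be coupled until they reach that depth, so their distributions at time $t$ converge pointwise as $r\to\infty$. Fatou's lemma and the upper bound show that the entropies converge to $T_{d,\Delta}(t)$. $\square$

### Proof of Proposition 2

Put $D=d_i$, $d=d_j\ge1$ and $g=D-d$. Assume $0<t\le g/(D\Delta)$. Then $\Delta t\le1$ and $t\le(D-1)/D^2<1/(D+1)$.

*Lower bound for $H_i$.* For $0<\tau\le t$, put $x=(D+1)\tau$ and $y=(D-1)\tau/2$, so that $0\le y\le x<1$. Differentiation gives
$$S_D'(\tau)=De^{-x}\ln\frac{a_D}{b_D}.$$
Using $x/(e^x-1)\ge1-x/2$, we have
$$\frac{a_D}{b_D}=1+\frac{x}{\tau(e^x-1)}\ge\frac{1-y}{\tau}.$$
Also $\ln(a_D/b_D)\ge0$, $e^{-x}\ge1-x$ and $(1-x)\ln(1-y)\ge-y$. Consequently
$$S_D'(\tau)\ge D\big[(1-x)\ln(1/\tau)-y\big].$$
Integrating and applying (2),
$$H_i(t)\ge Dt(\ell+1)-\frac{t^2}2\big[D(D+1)\ell+D^2\big].\tag{6}$$

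*Upper bound for $H_j$.* Generate the walk from $j$ as follows. Its first move occurs at rate $d$ and chooses a uniform neighbor. Later moves occur at rate $\Delta$ and choose a uniform entry of the current node's list, as defined in the previous proof.

The position at time $t$ is a function of the word $\omega$ of choices made so far. Hence $H_j\le\mathbb E[-\ln\Pr(\omega)]$.

Let $K=K_t$ be the length of $\omega$. The empty word has probability $e^{-dt}$. A given word of length $K\ge1$ has probability
$$\int_{0<\tau_1<\dots<\tau_K<t}e^{-dt-(\Delta-d)(t-\tau_1)}\,d\tau_1\cdots d\tau_K.$$
This simplex has volume $t^K/K!$, and the mean of $t-\tau_1$ on it is $tK/(K+1)\le tK/2$. Jensen's inequality gives, for every $K\ge0$,
$$-\ln\Pr(\omega)\le K\ell+\ln K!+dt+(\Delta-d)tK/2.$$

The move rates give
$$\mathbb EK=\int_0^t\big[d+(\Delta-d)(1-e^{-d\tau})\big]d\tau\le dt+d(\Delta-d)\frac{t^2}2,$$
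$$\mathbb E\binom K2=\Delta\int_0^t\mathbb EK_\tau\,d\tau\le\frac{d\Delta t^2}{2}\Big(1+\frac{\Delta t}3\Big).$$
Since $K!\le2^{\binom K2}$ and $\frac43\ln2<1$, it follows that $\mathbb E\ln K!\le d\Delta t^2/2$. Altogether,
$$H_j(t)\le dt(\ell+1)+\frac{t^2}2\Big[d(\Delta-d)\ell+2d\Delta-d^2+\frac{d(\Delta-d)^2t}2\Big].\tag{7}$$

*Comparison.* Subtracting (7) from (6) gives
$$H_i-H_j\ge gt(\ell+1)-\frac{t^2}2(P_1\ell+P_0),$$
where
$$P_1=g(D+d+1)+d(\Delta+1),\qquad P_0=g(D+d)+2d\Delta+\frac{d(\Delta-d)^2t}{2}.$$
We have $P_1<2g\Delta+2d\Delta=2D\Delta$. The last term of $P_0$ is at most $g(\Delta-d)/2$, so
$$P_0\le g\Big(D+\frac{\Delta+d}{2}\Big)+2d\Delta<2D\Delta.$$
Therefore $H_i-H_j>t(\ell+1)(g-D\Delta t)\ge0$. $\square$

### Proof of Proposition 4

Take $r=1$ for (3) and $r=2$ for (4). Let $q$ be the Taylor polynomial of degree $r$ of $p=p(t|i)$ at $t=0$. It is supported on the ball $B$ of radius $r$ about $i$, and $|B|\le2\Delta^r$. The formulas below show that its entries lie in $[0,1]$.

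In the $1$-norm, $e^{-\tau L}$ is a contraction and $\|L\|\le2\Delta$. Hence
$$\|p-q\|_1\le\frac{(2\Delta t)^{r+1}}{(r+1)!}\le\frac18.$$
By (5), replacing $p$ by $q$ on $B$ changes the entropy sum by $O((\Delta t)^{r+1}\ell)$.

To treat the nodes outside $B$, write $e^{-tL}=e^{-\Delta t}e^{t(\Delta I-L)}$. Since $\Delta I-L\ge A$ entrywise, a node at distance $\rho$ has $p_k\ge e^{-\Delta t}t^\rho/\rho!$. The same representation shows that the distance traveled is dominated by a Poisson variable $K$ of mean $\Delta t$. Thus
$$\sum_{k\notin B}\phi(p_k)\le\mathbb E\big[(K\ell+\ln K!+1)\mathbf 1_{K>r}\big]=O\big((\Delta t)^{r+1}\ell\big).$$

It remains to evaluate $\sum_k\phi(q_k)$. Write $d=d_i$. For $r=1$ we have $q_i=1-dt$ and $q_k=A_{ik}t$ for $k\ne i$, which gives (3).

For $r=2$ and $G$ simple there are three contributions.

* At $i$, we have $q_i=1-dt+d(d+1)t^2/2$, so
$$\phi(q_i)=dt-\frac{t^2}2(2d^2+d)+O(\Delta^3t^3).$$
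* At a neighbor $k$, we have $q_k=t(1-\varepsilon_k)$ with $\varepsilon_k=t(d+d_k-m_{ik})/2\in[0,\Delta t]$. Then $\phi(q_k)=t\ell-t\varepsilon_k(\ell-1)+O(t\varepsilon_k^2)$. Since $\sum_{k\sim i}(d_k-m_{ik})=d+\nu_i$, the neighbors contribute
$$dt\ell-\frac{t^2}2(d^2+d+\nu_i)(\ell-1)+O(\Delta^3t^3).$$
* At distance two, we have $q_k=m_{ik}t^2/2$, so
$$\phi(q_k)=\frac{t^2}2m_{ik}\Big(2\ell+\ln\frac2{m_{ik}}\Big).$$

Adding these gives (4).

For the last assertion, note that $\eta_j\ge0$ and that $\eta_i\le d_i\ln d_i\le g\ell/2$ when $t\le d_i^{-2d_i/g}$. If $c_0\le1/4$, then $\Delta t\le1/4$, and (3) gives
$$\frac{H_i-H_j}{t}\ge g+\frac{g\ell}2-O(\Delta^2t\ell).$$
This is positive for $t\le c_0g/\Delta^2$ if $c_0$ is small enough. $\square$

### Proof of Proposition 3

Let $g=d_i-d_j\ge1$. For simple graphs, (4) gives
$$\frac{H_i-H_j}{t(\ell+1)}=g\big(1+O(\Delta t)\big)-\frac{t(F_j-F_i)}{2(\ell+1)}+O(\Delta^3t^2).\tag{8}$$
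Below, $c>0$ is fixed, and the $o(1)$ terms are uniform in the graph and in the stated range of $t$.

*Part 1.* Let $t\le c/\Delta^2$. We have $F_i\ge0$ and $F_j\le\Delta^2(\ell+1+\ln2)$, while $\ell\to\infty$. So (8) is at least $1-c/2-o(1)$, which is positive if $c<2$.

In $G_1$, we have $g=1$, $F_j=(\Delta-1)^2\ln(2e/t)$ and $F_i=\ln(2e/t)$. At $t=c/\Delta^2$, expression (8) tends to $1-c/2$, which is negative if $c>2$.

*Part 2.* Take $\Delta=N$ and $t\le c/N^2$. For $1\le m\le N$ we have $0\le m\ln(2eN/m)\le2N$. Therefore, for every node $v$,
$$F_v=\nu_v\ln\frac1{Nt}+O(N^2).$$
Put $\theta=(\ell-\ln N)/(\ell+1)\in(0,1)$. Equation (8) becomes
$$\frac{H_i-H_j}{t(\ell+1)}=g(1+o(1))-\frac{t\theta}2(\nu_j-\nu_i)+o(1).\tag{9}$$

Let $B_i,B_j$ be the closed neighborhoods of $i,j$. Partition the nodes into $X=B_i\setminus B_j$, $Y=B_j\setminus B_i$, $Z=B_i\cap B_j$ and the remaining set $U$. Edges between $X$ and $Y$, or between $Z$ and $U$, leave both neighborhoods. The only other edges leaving $B_j$ run between $Y$ and $U$ or between $Z$ and $X$. Since $|X|=|Y|+g$,
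$$\nu_j-\nu_i\le|Y||U|+|Z||X|\le|Y|(N-2|Y|)+gN\le\frac{N^2}8+gN.$$
Hence (9) is at least $1-\theta N^2t/16-o(1)$.

If $t\le N^{-2}$, then $\theta N^2t\le1$. Otherwise $\ell\le2\ln N$, so $\theta\le1/2$ and $\theta N^2t\le c/2$. In both cases (9) is positive for large $N$ if $c<32$.

In $G_2$, we have $g=1$, $\nu_i=1$ and $\nu_j=n(N-2n-3)\sim N^2/8$. At $t=c/N^2$ we have $\theta\to1/2$. So (9) tends to $1-c/32$, which is negative if $c>32$.

*Part 3.* A connected graph with two different degrees has at least three nodes. It therefore has no edge of weight $\Delta$, since the endpoints of such an edge would form a component.

The weights at $i$ are thus integers in $[1,\Delta-1]$ with sum at most $\Delta$. Superadditivity and convexity of $w\ln w$ give
$$\eta_i\le\eta^*:=(\Delta-1)\ln(\Delta-1).$$
For $t\le ce^{-\eta^*}$ we have $\Delta^2t\ell=o(1)$, so (3) yields
$$\frac{H_i-H_j}{t}\ge\ell+1-\eta^*-o(1)\ge\ln\frac ec-o(1).$$
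This is positive if $c<e$.

In $G_3$, we have $g=1$, $\eta_i=\eta^*$ and $\eta_j=0$. At $t=ce^{-\eta^*}$, the left side tends to $\ln(e/c)$, which is negative if $c>e$. $\square$

### Proof of Proposition 5

Let $n$ be large, and take disjoint cliques $Q_{\alpha,r}$ of size $\sigma_r(\alpha)n^{2r}$. Join $Q_{\alpha,r}$ to $Q_{\alpha,r+1}$ by one edge, and join each $Q_{\alpha,J}$ to one common extra node by one edge. Choose $v_\alpha\in Q_{\alpha,1}$ outside these joining edges, and set $t_r=n^{2r-1}$. Implied constants may depend on $s$ and $J$.

Fix $\alpha$ and $r$. Write $Q=Q_{\alpha,r}$, and let $B$ be the graph induced on $Q_{\alpha,1}\cup\dots\cup Q_{\alpha,r}$. Exactly one edge of the whole graph leaves $B$, at a node $x\in Q$.

Couple the walk on the whole graph with the walk on $B$ until that edge is used. Apply (1) in $B$ at the node $x$, whose degree there is at least $|Q|-1$. By symmetry of the kernel, the walk on $B$ from $v_\alpha$ is at $x$ with probability at most $1/|Q|$ at every time. So the coupling fails by time $t_r$ with probability at most $t_r/|Q|\le1/n$.

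Next we bound the spectral gap of $B$. For a function $f$ on $B$, let $\mathcal E$ be the sum of its squared differences over the edges of $B$, and let $\bar f$ be its mean on $Q$. Since $Q$ is a clique,
$$\sum_{u\in Q}(f(u)-\bar f)^2\le\mathcal E.$$
Every other node $u$ of $B$ is within $2J$ steps of $Q$, so $(f(u)-\bar f)^2=O(\mathcal E)$ by Cauchy–Schwarz. There are $O(n^{2r-2})$ such nodes. The spectral gap of $B$ is therefore at least $c\,n^{2-2r}$ for some $c>0$.

At time $t_r$, the walk on $B$ is thus within $\sqrt{|B|}\,e^{-cn}$ of uniform in the $1$-norm. The walk on the whole graph is then within $O(1/n)$ of the uniform distribution on $B$. Since $\ln N=O(\ln n)$, inequality (5) gives
$$H_{v_\alpha}(t_r)=\ln|B|+o(1)=2r\ln n+\ln\sigma_r(\alpha)+o(1).$$
For large $n$, all the prescribed rankings hold. $\square$

### Proof of Proposition 6

(a) Put $\xi_k=Np_k(t|i)-1$ and $\chi=N^{-2}\sum_k\xi_k^2$. The spectral theorem gives
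$$\chi\le e^{-2\lambda t},\qquad|e^{2\lambda t}\chi-\Pi_{ii}|\le e^{-2(\lambda'-\lambda)t}.$$
In particular $|\xi_k|\le Ne^{-\lambda t}$. Since $\sum_k\xi_k=0$,
$$\ln N-H_i=\frac1N\sum_k\big[(1+\xi_k)\ln(1+\xi_k)-\xi_k\big].$$
Each bracket differs from $\xi_k^2/2$ by at most $|\xi_k|^3/2$. For $\xi_k\ge0$ this is Taylor's theorem. For $-1\le\xi_k<0$ it follows from the power series, because $\sum_{n\ge3}1/(n(n-1))=1/2$. Hence
$$\Big|\ln N-H_i-\frac N2\chi\Big|\le\frac N2\chi\cdot Ne^{-\lambda t},$$
and (a) follows.

(b) As in [5, 6], the Taylor series of $e^{-tL}$ gives $p_k(t|i)=t^{\rho(i,k)}u_k(t)$, with $u_k$ entire and $u_k(0)>0$. Thus
$$H_i-M_i\ell=-\sum_kp_k(t|i)\ln u_k(t),$$
which is analytic near $0$.

The functions $H_i,H_j$ are analytic on $(0,\infty)$, so equality on an interval implies equality for all $t>0$. Then $(M_i-M_j)\ln t$ extends analytically to $0$. If $M_i-M_j$ were not identically zero, $\ln t$ would extend meromorphically to $0$, which is impossible.

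So $M_i\equiv M_j$. Letting $t\to\infty$ gives $\sum_k\rho(i,k)=\sum_k\rho(j,k)$, which is equality of closeness. $\square$

### Verification of the example $G_4$

The hub has distance sum $14$, and every other node has distance sum at least $15$. The largest eigenvalue of $A$ is at least $\sqrt5>2$, so its positive eigenvector cannot attain its maximum at a node of degree at most $2$. Thus $h$ is first in degree, closeness and eigenvector centrality.

Take the test function equal to $0$ on $h$ and its leaves and to $1,2,3,4$ along the path. After subtracting its mean, its Rayleigh quotient is $18/85$. Hence $0<\lambda<1/4$.

For a $\lambda$-eigenvector $f$ of $L$, the equations at $h$ and its leaves give
$$f(z)=\frac{\lambda^2-6\lambda+1}{1-\lambda}\,f(h).$$
Here $f(h)\ne0$, since otherwise the eigenvalue equations force $f=0$. For $0<\lambda<1/4$, the fraction has absolute value less than $1$. So $\Pi_{zz}<\Pi_{hh}$, and Proposition 6(a) applies. $\square$
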